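\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Empirical Distributions of Eigenvalues of Product Ensembles with Finite Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $Z_1,\dots,Z_n$ be the eigenvalues of a product of $m$ real, complex or quaternion $n\times n$ random matrices forming a stationary sequence. The entries may be dependent, non-centered and non-Gaussian. We assume that the relative entropy of one factor with respect to some Haar-invariant matrix is $O(n^2)$, and that the same holds for the mutual information between past and future. Under a uniform integrability condition we prove the following. If the singular values of products of each fixed length have a limiting distribution, then the empirical distribution of $|Z_j|^{1/m}$ has one and the same limit for every sequence $m=m_n\to\infty$. This limit also governs the singular values and the Lyapunov exponents, so the limits in $m$ and in $n$ commute. The order $n^2$ is sharp. For independent factors we also bound the distance to the Lyapunov spectrum uniformly in the dimension. The results apply to Haar-invariant factors with general singular values, to log-concave ensembles and to factors correlated in time. The method is a reverse form of the inequalities of Weyl and Horn, valid for all invertible random matrices, whose error term is an entropy.
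\end{abstract}

\noindent\textbf{Keywords:} product of random matrices, eigenvalue, empirical distribution, Lyapunov exponent, relative entropy.

\noindent\textbf{AMS 2020 Subject Classification:} Primary 60B20; Secondary 37H15, 15A42, 46L54.

\section{Introduction}

This paper is about the eigenvalues $Z_1,\dots,Z_n$ of a product $P_m=X_1\cdots X_m$ of $n\times n$ random matrices when $m$ and $n$ are both large. Jiang and Qi (2019) treated complex Ginibre matrices and truncated Haar unitary matrices, whose products have determinantal eigenvalues. They found limit laws that hold however fast $m$ grows with $n$. In their Comments 2--4 they asked about other invariant factors, non-Gaussian entries, and orthogonal and symplectic truncations. Behind these questions lies a general one: for which ensembles can the limits $m\to\infty$ and $n\to\infty$ be taken in either order, or together? For the moduli of the eigenvalues we give an entropy criterion, and we show that its order of magnitude is optimal.

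Much is known when one parameter is held fixed. For fixed $m$, see G\"otze and Tikhomirov (2010), O'Rourke and Soshnikov (2011), and the single ring theorem of Guionnet \emph{et al.} (2011). For fixed $n$, the singular values grow at the rates given by the Lyapunov exponents (Furstenberg and Kesten, 1960). Goldhirsch \emph{et al.} (1987) conjectured that the eigenvalues do too. This was proved by Reddy (2019) for isotropic factors, and by Aoun and Sert (2021) for i.i.d.\ factors with a second logarithmic moment. The iterated limits of the singular values were found by Newman (1986) and Isopi and Newman (1992) in one order. In the other order they were found, for free factors, by Kargin (2008), Tucci (2010) and Haagerup and M\"oller (2013).

Results on the joint limit rely on invariance or on independent entries. For singular values, see Akemann \emph{et al.} (2014) and Hanin and Paouris (2021) for Gaussian factors, Gorin and Sun (2022) for unitarily invariant factors, and Hanin and Jiang (2025) for i.i.d.\ entries with a bounded density. For eigenvalues, see Jiang and Qi (2019) and Liu and Wang (2019) on determinantal models. Han (2026) uses long products of transfer operators to prove circular laws for band matrices with independent entries. Our main theorem needs neither invariance nor independence.

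We use the following notation.

$\bullet$ $\F$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, with $\beta=1,2,4$ respectively. $\U_n$ is the corresponding group $O(n)$, $U(n)$ or $Sp(n)$. All random factors are $n\times n$ over $\F$ and almost surely invertible. Their dependence on $n$ is not displayed.

$\bullet$ $s_1(A)\ge\dots\ge s_n(A)$ are the singular values of $A$, and $|Z_1(A)|\ge\dots\ge|Z_n(A)|$ are the moduli of its eigenvalues. For $\F=\mathbb H$ both occur in equal pairs in the complex representation of $A$, and we keep one from each pair.

$\bullet$ $D(X\|Y)$ is the relative entropy of the law of $X$ with respect to that of $Y$, and $I(X;Y)$ is the mutual information.

$\bullet$ A tuple $Y=(Y_1,\dots,Y_q)$ is \emph{invariant} if $(U_1Y_1,\dots,U_qY_q)$ has the law of $Y$ for all fixed $U_1,\dots,U_q\in\U_n$. We put
\[
\A(X_1,\dots,X_q)=\inf\big\{D\big((X_1,\dots,X_q)\,\|\,Y\big):\ Y\text{ invariant}\big\}.
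\]
Thus $\A(X)=0$ if $X$ is invariant, and $\A(X)\le D(X\|G)$ for a Ginibre matrix $G$ of any variance.

$\bullet$ For a stationary sequence, $\I=\sup_j I\big((X_1,\dots,X_j);(X_{j+1},\dots,X_{2j})\big)$. This is $0$ for independent factors and $I(X_1;X_2)$ for a Markov chain. The Lyapunov exponents are $\gamma_j=\lim_{m\to\infty} m^{-1}\log s_j(P_m)$.

\medskip
For each $n$ let $X_1,X_2,\dots$ be a stationary sequence. Consider three conditions.
\begin{itemize}
\item[(A)] There is a constant $K$ with $\A(X_1)+2\I\le Kn^2$ for all $n$.
\item[(B)] For each $\delta\in(0,1)$, the variables $\log^+s_{\lceil\delta n\rceil}(X_1)$ and $\log^+s_{\lceil\delta n\rceil}(X_1^{-1})$, $n\ge1$, are uniformly integrable.
\item[(C)] For each fixed $L$, the empirical distribution of $s_j(P_L)^{1/L}$, $1\le j\le n$, converges weakly in probability to a non-random probability measure $\nu_L$.
\end{itemize}

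\begin{theorem}\label{main}
Assume (A), (B) and (C). Then $\nu_L$ converges weakly, as $L\to\infty$, to a probability measure $\nu$ on $(0,\infty)$. For every sequence $m=m_n\to\infty$, each of
\[
\frac1n\sum_{j=1}^n\delta_{|Z_j(P_m)|^{1/m}},\qquad
\frac1n\sum_{j=1}^n\delta_{s_j(P_m)^{1/m}},\qquad
\frac1n\sum_{j=1}^n\delta_{\exp(\gamma_j)}
\]
converges weakly in probability to $\nu$ as $n\to\infty$.
\end{theorem}

Condition (A) allows a bounded amount of entropy per entry. Condition (B) excludes rare factors that are extremely large or small on a macroscopic subspace; it also guarantees that the $\gamma_j$ exist. Condition (C) involves only the Hermitian matrices $P_L^*P_L$ with $L$ fixed, so it can be checked by moments or by free probability. No estimate of a least singular value is needed. The next result shows that (A) cannot be relaxed by any unbounded factor.

\begin{theorem}\label{sharp}
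Let $K_n\to\infty$. There are i.i.d.\ factors satisfying (B), (C) and $\A(X_1)\le K_nn^2$ with the following property. The empirical distribution of $|Z_j(P_m)|^{1/m}$ converges in probability to $\frac12(\delta_e+\delta_{1/e})$ for one sequence $m_n\to\infty$, and to $\delta_1$ for another.
\end{theorem}

We apply Theorem \ref{main} to invariant factors in Section \ref{s11} and to factors with a density in Section \ref{s12}. The inequalities behind it are stated in Section \ref{s13}.

\subsection{Products of Invariant Matrices}\label{s11}

Let $\mu$ be a probability measure on $(0,\infty)$, and let $\chi$ be the inverse of the function $u\mapsto\int\frac{tu}{1-tu}\,\mu(dt)$, $u<0$. The $S$-transform of $\mu$ is $S_\mu(z)=\frac{1+z}{z}\chi(z)$, $-1<z<0$. Below, $\xi$ is uniform on $(0,1)$.

\begin{coro}\label{inv}
Let the factors be i.i.d.\ and satisfy (B). Suppose the empirical distribution of the eigenvalues of $X_1^*X_1$ converges in probability to a non-random $\mu$. Assume one of the following.

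(i) $X_1$ is invariant.

(ii) $UX_1U^*$ has the law of $X_1$ for all $U\in\U_n$, and $\A(X_1)=O(n^2)$.

\noindent Then, for every $m_n\to\infty$, the empirical distribution of $|Z_j|^{2/m}$ converges in probability to the law of $1/S_\mu(\xi-1)$. In case (i) with $\F=\mathbb C$, the empirical distribution of the pairs $(\arg Z_j,|Z_j|^{2/m})$ converges in probability to the product of $Unif[0,2\pi)$ and this law.
\end{coro}

In case (i), no density, norm bound or regularity of $\mu$ is assumed. This answers Comment 2 of Jiang and Qi (2019) for identically distributed factors and $m\to\infty$.

For example, let $X_1$ be the $n\times n$ corner of a Haar matrix in $O(n_1)$, $U(n_1)$ or $Sp(n_1)$, with $n/n_1\to\alpha\in(0,1)$. Condition (B) is checked in Section \ref{s24}. Here $\mu$ is the free compression of a projection, with $S_\mu(z)=(1+\alpha z)/(\alpha+\alpha z)$. For all three groups the limit is therefore the law of $\alpha\xi/(1-\alpha+\alpha\xi)$, which Jiang and Qi obtained for $U(n_1)$.

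\subsection{Products of Matrices with a Density}\label{s12}

We identify the $n\times n$ matrices with $\mathbb R^{\beta n^2}$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{prop}\label{dens}
Suppose that $X_1$ has a density bounded by $(Mn)^{\beta n^2/2}$ and that $\E\|X_1\|_2^2\le Mn$, where $M$ does not depend on $n$. Then $\A(X_1)=O(n^2)$ and (B) holds.
\end{prop}

The density bound holds if $\sqrt nX_1$ has independent entries with uniformly bounded densities, whatever their means and variances. It survives the addition of any independent matrix. Both hypotheses hold if $\sqrt nX_1$ is any isotropic log-concave vector. Indeed, such a vector in $\mathbb R^N$ has density at most $C^N$, by the slicing theorem of Klartag and Lehec (2025) and an inequality of Fradelizi (1997). Here are two cases in which (C) is also available.

\begin{coro}\label{ex}
Let $\F=\mathbb R$ or $\mathbb C$, and let $m_n\to\infty$.

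(a) Let $X_t=A_t+\sigma G_t$, where $\sigma>0$ is fixed and the $G_t$ are independent Ginibre matrices with entries of variance $1/n$. Let the $A_t$ be i.i.d., independent of the $G_t$, and bounded in norm uniformly in $n$. Assume that the normalized trace of every word in the $A_t$ and $A_t^*$ converges in probability to a constant. Then the conclusions of Theorem \ref{main} hold.

(b) Let $(\zeta_t)$ be a stationary $\F$-valued process with mean $0$, variance $1$, a bounded marginal density, and finite mutual information between past and future. Let the $n^2$ entries of $(\sqrt nX_t)_{t\ge1}$ be independent copies of this process. Then the empirical distribution of $|Z_j|^{2/m}$ converges in probability to $Unif[0,1]$.
\end{coro}

In (a), the $A_t$ may all equal one deterministic non-normal matrix. Part (b) shows that the radial law of Jiang and Qi is affected neither by non-Gaussian entries nor by correlations between the factors.

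\subsection{Reverse Inequalities and Dimension-Free Bounds}\label{s13}

Put $\bs(A)=(\log s_j(A))_{j\le n}$ and $\bz(A)=(\log|Z_j(A)|)_{j\le n}$. The inequalities of Weyl and Horn say that, for every $k$,
\begin{equation}\label{WH}
\sum_{j\le k}\bz_j(X_1\cdots X_q)\le\sum_{j\le k}\bs_j(X_1\cdots X_q)\le\sum_{b=1}^q\sum_{j\le k}\bs_j(X_b),
\end{equation}
with equality for $k=n$. Define
\[
\Omega(A)=\sum_{k=1}^n\sum_{j\le k}\bs_j(A),\qquad \Lambda(A)=\sum_{k=1}^n\sum_{j\le k}\bz_j(A).
\]
The total loss in (\ref{WH}) is
\[
\Gamma(X_1,\dots,X_q)=\sum_{b=1}^q\Omega(X_b)-\Lambda(X_1\cdots X_q)\ge0 .
\]

\begin{theorem}\label{rev}
For all $n$ and $q$, and all invertible random matrices $X_1,\dots,X_q$ with any joint law,
\[
\E\,\Gamma(X_1,\dots,X_q)\le4qn^2+2\A(X_1,\dots,X_q).
\]
If the tuple is invariant, then $\E\,e^{\Gamma/2}\le e^{2qn^2}$.
\end{theorem}

The bound does not depend on the singular values. We apply it to blocks of $L$ consecutive factors. The quantities $\Omega$ and $\Lambda$ of a block are typically of order $Ln^2$, while the loss per block stays of order $n^2$.

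Let $\phi(t)=e^t/(1+e^t)$. For non-increasing vectors $a,b\in\mathbb R^n$ put
\[
d(a,b)=\frac1n\sum_{j=1}^n|\phi(a_j)-\phi(b_j)|.
\]
This is a Wasserstein distance between the empirical distributions of $e^{a_j}$ and $e^{b_j}$. The next theorem does not require (C). It proves the conjecture of Goldhirsch \emph{et al.} in this distance, uniformly in the dimension, for i.i.d.\ factors of finite entropy.

\begin{theorem}\label{rate}
Let the factors be i.i.d.\ with $\A(X_1)\le Kn^2$. Write $\gamma=(\gamma_1,\dots,\gamma_n)$.

(a) For all $m$ and $n$, $\ \E\,d\big(\frac1m\bz(P_m),\frac1m\bs(P_m)\big)\le5\sqrt{(4+2K)/m}$.

(b) If $v=\frac1n\sum_j\E\log^2s_j(X_1)$ is finite, then for all $m$ and $n$,
\[
\E\,d\big(\tfrac1m\bz(P_m),\gamma\big)\le30\sqrt{2+K+v}\;m^{-1/4}.
\]

(c) If $K$ is fixed and (B) holds, then $\E\,d\big(\frac1m\bz(P_m),\gamma\big)\to0$ for every $m_n\to\infty$.
\end{theorem}

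Several ingredients of the proofs come from earlier work. Comparing eigenvalues with Gram--Schmidt volumes by integrating over invariant flags is due to Dedieu and Shub (2003); see also Kieburg and K\"osters (2016) and Armentano \emph{et al.} (2024). The real Schur Jacobian is that of Edelman (1997). The computation in Lemma \ref{GK} is a case of the formula of Gindikin and Karpelevich (1962). Comparing a long product with its blocks is the idea of the avalanche principle of Goldstein and Schlag (2001). Regularization by noise appears in Ledrappier and Young (1991), \'Sniady (2002) and Atnip \emph{et al.} (2023). The functional $\Gamma$ was suggested by a $p$-adic analogue, in which the codimension of a Newton stratum is measured by the area between the Newton and Hodge polygons (Chai, 2000).

The new point is that summing over $k$ in (\ref{WH}) yields an exponential moment at speed $n^2$, which is the speed of the entropy. A single $k$ would not do, because one minor is smaller than its typical size by a factor $e^{-tn}$ with probability only about $e^{-\beta tn}$.

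\medskip
\noindent\textbf{Comments.}

1. Apart from Corollary \ref{inv}(i) with $\F=\mathbb C$, we determine only the moduli. Uniformity of the arguments cannot follow from (A)--(C), since all eigenvalues of a real Ginibre product are real with high probability when $m$ grows fast enough (Forrester, 2014). We do not know whether it holds for all complex factors covered by Proposition \ref{dens}.

2. Discrete entries and Hermitian factors generally have $\A=\infty$, and are covered only after adding noise. Thus Comment 3 of Jiang and Qi (2019) is answered here only for the moduli, and only for entries with a bounded density.

3. Our theorems concern $m\to\infty$ and convergence in probability. We do not claim that the exponent $1/4$ in Theorem \ref{rate} is optimal.

\medskip
Section \ref{s21} contains the proof of Theorem \ref{rev}. Theorems \ref{main} and \ref{rate} are derived from it in Section \ref{s22}. Theorem \ref{sharp} is proved in Section \ref{s23}, and the applications in Section \ref{s24}.

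\section{Proofs}

For a square matrix $B$ we write $|\det B|$ for the product of its singular values. This is multiplicative over all three fields. Let $\Delta_k(A)$ be $|\det|$ of the upper-left $k\times k$ block of $A$. Let $\mathrm{vol}_k(A)$ be the product of the singular values of the matrix formed by the first $k$ columns of $A$. Put $\Psi(A)=\sum_{k=1}^n\log\mathrm{vol}_k(A)$. Passing to a submatrix does not increase singular values, so
\begin{equation}\label{sub}
\Delta_k(A)\le\mathrm{vol}_k(A)\le s_1(A)\cdots s_k(A).
\end{equation}
Both $\Omega$ and $\Psi$ are unchanged under left multiplication by $\U_n$.

\subsection{Proof of Theorem \ref{rev}}\label{s21}

\begin{lemma}\label{GK}
Let $U$ be Haar distributed on $\U_n$. Then $\E\prod_{k=1}^n\Delta_k(U)^{-1/2}\le2^{\binom n2}$. Consequently, for all fixed invertible $A$ and $B$,
\begin{equation}\label{horn}
\E\,e^{[\Omega(A)-\Psi(AU)]/2}\le2^{\binom n2},\qquad
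\E\,e^{[\Omega(A)+\Omega(B)-\Omega(AUB)]/2}\le2^{\binom n2}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let $u$ be the first column of $U$. Let $E_k$ be the span of the first $k$ coordinate vectors, and $\pi_k$ the projection onto $E_k$. Choose an orthonormal basis $f_1,\dots,f_{n-1}$ of $u^\perp$, depending only on $u$, such that $f_1,\dots,f_{k-1}$ span $E_k\cap u^\perp$ for each $k$. In this basis the other columns of $U$ form a Haar matrix $U'\in\U_{n-1}$ that is independent of $u$.

The vectors $\pi_ku/|\pi_ku|,f_1,\dots,f_{k-1}$ are an orthonormal basis of $E_k$. In this basis the first column of the upper-left block of $U$ is $(|\pi_ku|,0,\dots,0)^T$. Hence
\begin{equation}\label{rec}
\Delta_k(U)=|\pi_ku|\,\Delta_{k-1}(U'),\qquad \Delta_0=1.
\end{equation}
The ratios $b_j=|\pi_ju|^2/|\pi_{j+1}u|^2$, $1\le j<n$, are independent, with laws $\mathrm{Beta}(\beta j/2,\beta/2)$. Moreover $\prod_k|\pi_ku|^{-1/2}=\prod_jb_j^{-j/4}$.

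For $\beta=2$ we have $\E b_j^{-j/4}=4/3$. For $\beta=4$ we have $\E b_j^{-j/4}\le(8/7)^2$. For $\beta=1$, the variable $b_j$ is stochastically larger than $\mathrm{Beta}(j/2,1)$, so $\E b_j^{-j/4}\le2$. Thus $\E\prod_k|\pi_ku|^{-1/2}\le2^{n-1}$, and the first claim follows by induction on $n$.

For (\ref{horn}), we may assume that $A$ and $B$ are diagonal with decreasing positive entries. By (\ref{sub}),
\[
\mathrm{vol}_k(AU)\ge\Delta_k(U)\prod_{j\le k}s_j(A),\qquad
\prod_{j\le k}s_j(AUB)\ge\Delta_k(U)\prod_{j\le k}s_j(A)s_j(B).
\]
Multiply over $k$ and apply the first claim.\done

Next we need two changes of variables. Let $\mathbf d=(d_1,\dots,d_p)$ be a composition of $n$ with $d_i\in\{1,2\}$, where $d_i=2$ is allowed only if $\F=\mathbb R$. Let $\mathcal T$ be the space of block upper triangular matrices of type $\mathbf d$. The diagonal blocks of $T\in\mathcal T$ are denoted by $T_1,\dots,T_p$. Let $\mathcal F=\U_n/\prod_i\U_{d_i}$ be the corresponding flag manifold, and choose a piecewise smooth section $F\mapsto V_F\in\U_n$.

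The strictly lower block part $W$ of $V_F^*\,dV_F$ gives coordinates on the tangent space of $\mathcal F$. Give $\mathcal F$ the Riemannian metric $\|W\|_2$, which does not depend on the section, and let $c_{\mathbf d}$ be its volume. Consider the maps
\[
(F,T)\mapsto V_FT,\qquad (F,T)\mapsto V_FTV_F^*
\]
from $\mathcal F\times\mathcal T$ to the space of matrices. Up to isometries, their differentials are the identity in $T$ and, modulo $\mathcal T$, are $W\mapsto WT$ and $W\mapsto WT-TW$. Order the blocks $W_{ji}$, $j>i$, by the value of $j-i$. Both linear maps are then triangular, with diagonal parts $W_{ji}\mapsto W_{ji}T_i$ and $W_{ji}\mapsto W_{ji}T_i-T_jW_{ji}$. So the two Jacobians are
\[
J_0(T)=\prod_{i<j}|\det T_i|^{\beta d_j},\qquad
J_1(T)=\prod_{i<j}\big|{\det}_{\mathbb R}(w\mapsto wT_i-T_jw)\big|.
\]
The first map takes each invertible value exactly once. Hence, for $h\ge0$ invariant under left multiplication by $\U_n$,
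\begin{equation}\label{QR}
\int h(X)\,dX=c_{\mathbf d}\int_{\mathcal T}h(T)J_0(T)\,dT .
\end{equation}
The second map takes the value $X$ once for each flag of type $\mathbf d$ that $X$ preserves.

\begin{lemma}\label{schur}
Let $Y$ have a density $\rho$ with $\rho(UXV)=\rho(X)$ for all $U,V\in\U_n$. Then
\[
\E\,e^{[\Omega(Y)-\Lambda(Y)]/2}\le2^{\,n-1+\beta\binom n2}\;\E\,e^{[\Omega(Y)-\Psi(Y)]/2}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\mathcal S_{\mathbf d}$ be the set of invertible $T\in\mathcal T$ such that every $2\times2$ diagonal block has non-real eigenvalues and $|\det T_i|^{1/d_i}$ is non-increasing in $i$. This set is stable under conjugation by $\prod_i\U_{d_i}$. By the Schur decomposition, with the eigenvalues ordered by modulus, every invertible matrix equals $V_FTV_F^*$ for some $\mathbf d$, $F$ and $T\in\mathcal S_{\mathbf d}$. The area formula gives
\begin{equation}\label{area}
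\E\,e^{[\Omega(Y)-\Lambda(Y)]/2}\le\sum_{\mathbf d}c_{\mathbf d}\int_{\mathcal S_{\mathbf d}}\rho\,e^{(\Omega-\Lambda)/2}J_1\,dT .
\end{equation}

We first compare the Jacobians on $\mathcal S_{\mathbf d}$. If $\F=\mathbb R$, the $(i,j)$ factor of $J_1$ is $\prod|\lambda-\lambda'|$, taken over the eigenvalues $\lambda$ of $T_i$ and $\lambda'$ of $T_j$. Since $|\lambda'|\le|\lambda|$, it is at most $2^{d_id_j}|\det T_i|^{d_j}$. If $\F\ne\mathbb R$, the map $w\mapsto wT_i-T_jw$ on $\F$ has norm at most $2|T_i|$, so its real determinant is at most $(2|T_i|)^\beta$ in absolute value. In all cases
\[
J_1\le2^{\beta\binom n2}J_0\quad\text{on }\mathcal S_{\mathbf d}.
\]

We next compare $\Lambda$ with $\Psi$. If $k$ is the last index of a block, then $|Z_1\cdots Z_k|=\mathrm{vol}_k(T)$. If $k$ is the first index of a $2\times2$ block $T_i$, then
\[
|Z_1\cdots Z_k|=\mathrm{vol}_{k-1}(T)\,|\det T_i|^{1/2}\ge\frac{\mathrm{vol}_k(T)}{\kappa_i},\qquad
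\kappa_i=\Big(\frac{s_1(T_i)}{s_2(T_i)}\Big)^{1/2}.
\]
Here we used $\mathrm{vol}_k(T)\le \mathrm{vol}_{k-1}(T)s_1(T_i)$, with $\mathrm{vol}_0=1$. Dropping the ordering constraint, we see that the integral in (\ref{area}) is at most
\begin{equation}\label{ell}
2^{\beta\binom n2}\int_{\mathcal T}\rho\,e^{(\Omega-\Psi)/2}J_0\prod_{i:\,d_i=2}\Big(\kappa_i^{1/2}\,\mathbf 1\{T_i\text{ has non-real eigenvalues}\}\Big)\,dT .
\end{equation}

Multiply $T$ on the left by a block diagonal matrix whose $2\times2$ blocks are independent Haar matrices $O_i\in O(2)$ and whose other blocks equal $1$. This changes nothing in (\ref{ell}) except the indicators. Let $a\ge b$ be the singular values of $T_i$. With probability $1/2$ we have $\det(O_iT_i)<0$, and the eigenvalues are real. Otherwise the determinant is $ab$, and the trace is distributed as $(a+b)\cos\theta$ with $\theta$ uniform. So the eigenvalues of $O_iT_i$ are non-real with probability
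\[
\frac1\pi\arcsin\frac{2\sqrt{ab}}{a+b}\le\frac{\sqrt{ab}}{a+b}\le\frac1{\kappa_i}.
\]
After averaging over the $O_i$, the product over $i$ in (\ref{ell}) is therefore at most $1$. Now apply (\ref{QR}), and note that there are at most $2^{n-1}$ compositions $\mathbf d$.\done

\noindent\textbf{Proof of Theorem \ref{rev}.} Fix an invertible $A$. Let $U,V$ be Haar matrices and $G$ a Ginibre matrix, all independent. Lemma \ref{schur} applies to $Y_\epsilon=U(A+\epsilon G)V$. Conditioning on $G$ and using the first bound in (\ref{horn}), we get
\[
\E\,e^{[\Omega(Y_\epsilon)-\Lambda(Y_\epsilon)]/2}\le2^{\,n-1+5\binom n2}\le2^{5n^2/2}\le e^{2n^2}.
\]
The function $\Omega-\Lambda$ is continuous on invertible matrices. Also, $UAV$ is conjugate to $VUA$, which has the law of $UA$. Letting $\epsilon\to0$ and using Fatou's lemma gives
\begin{equation}\label{weyl}
\E\,e^{[\Omega(A)-\Lambda(UA)]/2}\le e^{2n^2}.
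\end{equation}

Now fix invertible $A_1,\dots,A_q$, and let $U_1,\dots,U_q$ be independent Haar matrices. Put $B_1=A_1$ and $B_b=B_{b-1}U_bA_b$ for $b\geq 2$. Then
\[
\Gamma(U_1A_1,\dots,U_qA_q)=\big[\Omega(B_q)-\Lambda(U_1B_q)\big]+\sum_{b=2}^q\big[\Omega(B_{b-1})+\Omega(A_b)-\Omega(B_{b-1}U_bA_b)\big].
\]
Integrate over $U_1$ using (\ref{weyl}), and then over $U_q,\dots,U_2$ in this order using (\ref{horn}). This gives $\E e^{\Gamma/2}\le e^{2qn^2}$. An invariant tuple $Y$ has the law of $(U_bY_b)_{b\le q}$ with the $U_b$ independent of $Y$. So the second assertion follows by conditioning on $Y$.

Finally, for any tuple $X$ and any invariant $Y$, the Donsker--Varadhan inequality gives
\[
\tfrac12\E\,\Gamma(X)\le D(X\|Y)+\log\E\,e^{\Gamma(Y)/2}\le D(X\|Y)+2qn^2 .
\]
Take the infimum over $Y$.\done

\subsection{Proofs of Theorems \ref{main} and \ref{rate}}\label{s22}

The first lemma converts a bound on the total loss into a bound on $d$.

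\begin{lemma}\label{LK}
Let $a,b\in\mathbb R^n$ be non-increasing. Suppose that $D_k=\sum_{j\le k}(a_j-b_j)\ge0$ for all $k$, and that $\sum_kD_k\le\epsilon n^2$. Then $d(a,b)\le5\sqrt\epsilon$.
\end{lemma}

\noindent\textbf{Proof.} We may assume $0<\epsilon\le1$. Put $h=\lceil n\sqrt\epsilon\,\rceil$ and $D_0=0$. For $j\le n-h+1$ let $a_j'$ be the average of $a_j,\dots,a_{j+h-1}$, and define $b_j'$ in the same way. Then $a_j'-b_j'=(D_{j+h-1}-D_{j-1})/h$. Since $\phi$ is $1$-Lipschitz,
\[
\sum_j|\phi(a_j')-\phi(b_j')|\le2\epsilon n^2/h.
\]
Since $\phi$ is increasing with values in $[0,1]$,
\[
\sum_j|\phi(a_j)-\phi(a_j')|\le\sum_j\big(\phi(a_j)-\phi(a_{j+h-1})\big)\le h-1,
\]
and the same holds for $b$. The remaining $h-1$ indices contribute at most $h-1$ to $n\,d(a,b)$. Hence $n\,d(a,b)\le3(h-1)+2\epsilon n^2/h\le5n\sqrt\epsilon$.\done

Let $1\le L\le m$, and write $m=qL+r$ with $0\le r<L$. Split $P_m$ into consecutive blocks $B_1,\dots,B_q$ of $L$ factors each, followed by a block $B_{q+1}$ of $r$ factors if $r>0$. Let $q'\le2m/L$ be the number of blocks, and put
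\[
a^{(L)}=\frac1m\sum_{b=1}^{q'}\bs(B_b),\qquad \epsilon_L=10\sqrt{(2+K)/L}.
\]

\begin{lemma}\label{block}
Let the sequence be stationary with $\A(X_1)+2\I\le Kn^2$. Let $y$ be either $\frac1m\bz(P_m)$ or $\frac1m\bs(P_m)$. Then for every $c\ge1$,
\[
\E\,d\big(y/c,\;a^{(L)}/c\big)\le\epsilon_L/\sqrt c .
\]
\end{lemma}

\noindent\textbf{Proof.} Fix $\eta>0$, and choose an invariant $Y$ with $D(X_1\|Y)\le\A(X_1)+\eta$. A block has the law of $X_1C$, where $C=X_2\cdots X_l$ and $l$ is its length. Let $C'$ be a copy of $C$ independent of $Y$. Then $YC'$ is invariant. By data processing and the chain rule,
\[
D(X_1C\,\|\,YC')\le D\big((X_1,C)\,\|\,(Y,C')\big)=I(X_1;C)+D(X_1\|Y)\le\I+\A(X_1)+\eta .
\]
Take independent reference matrices $Y_b$ of this form, one for each block. They form an invariant tuple, and
\[
D\big((B_b)_b\,\|\,(Y_b)_b\big)=\sum_bI\big(B_b;(B_1,\dots,B_{b-1})\big)+\sum_bD(B_b\|Y_b).
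\]
By stationarity, each mutual information here is at most $\I$. Letting $\eta\to0$ gives $\A(B_1,\dots,B_{q'})\le q'Kn^2$. Theorem \ref{rev} then yields
\[
\E\,\Gamma(B_1,\dots,B_{q'})\le q'(4+2K)n^2\le(8+4K)mn^2/L .
\]
By (\ref{WH}), Lemma \ref{LK} applies to $a^{(L)}/c$ and $y/c$ with $\epsilon=\Gamma/(cmn^2)$. The claim follows from Jensen's inequality.\done

We identify a vector $a\in\mathbb R^n$ with the function $a(x)=a_{\lceil xn\rceil}$ on $(0,1)$. The formula $d(a,b)=\int_0^1|\phi(a(x))-\phi(b(x))|\,dx$ extends $d$ to a complete metric on non-increasing functions $(0,1)\to[-\infty,\infty]$, taken modulo null sets. Convergence in $d$ is equivalent to weak convergence of the laws of $e^{a(\xi)}$ on $[0,\infty]$.

Apply the inequality $s_{i+j-1}(AB)\le s_i(A)s_j(B)$ repeatedly to $P_l$ and to $P_l^{-1}$. This gives
\[
-\sum_{t=1}^l\log^+s_{\lceil(1-x)n/l\rceil}(X_t^{-1})\le\bs(P_l)(x)\le\sum_{t=1}^l\log^+s_{\lceil xn/l\rceil}(X_t).
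\]
So under (B), for fixed $l$ and $x$,
\begin{equation}\label{UI}
\text{the variables }\bs(P_l)(x),\ n\ge1,\text{ are uniformly integrable.}
\end{equation}
Taking $\delta\le1/n$ in (B) shows that $\log^+\|X_1^{\pm1}\|$ is integrable for each $n$. Hence the $\gamma_j$ exist and are finite almost surely, by the subadditive ergodic theorem.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Let $Q_L$ be the non-increasing function for which $e^{Q_L(\xi)}$ has law $\nu_L$. By (C), $\frac1L\bs(P_L)(x)\to Q_L(x)$ in probability at every continuity point $x$ of $Q_L$. By (\ref{UI}), $Q_L(x)$ is finite and the convergence holds in $L^1$.

Fix $L$ and such an $x$, and put $\bs(P_0)=0$. By stationarity,
\[
\E|a^{(L)}(x)-Q_L(x)|\le\E\big|\tfrac1L\bs(P_L)(x)-Q_L(x)\big|+\frac{\E|\bs(P_r)(x)|+r|Q_L(x)|}{m}.
\]
The right side tends to $0$, by (\ref{UI}) and because $m\to\infty$. Bounded convergence gives $\E\,d(a^{(L)},Q_L)\to0$. Let $y_n$ be $\frac1m\bz(P_m)$ or $\frac1m\bs(P_m)$. By Lemma \ref{block},
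\begin{equation}\label{lims}
\limsup_{n\to\infty}\E\,d(y_n,Q_L)\le\epsilon_L\quad\text{for every }L .
\end{equation}
It follows that $d(Q_L,Q_{L'})\le\epsilon_L+\epsilon_{L'}$. So $Q_L$ converges to some $Q$, with $d(Q_L,Q)\le\epsilon_L$. Letting $L\to\infty$ in (\ref{lims}) gives $\E\,d(y_n,Q)\to0$. Let $\nu$ be the law of $e^{Q(\xi)}$. It does not depend on the sequence $m_n$.

To see that $Q$ is finite, apply Lemma \ref{block} with $L=1$ and let $n\to\infty$. This gives $d(Q/c,Q_1/c)\le\epsilon_1/\sqrt c$. As $c\to\infty$, the left side tends to half the measure of the set $\{|Q|=\infty\}$. So this set is null, and $\nu$ is carried by $(0,\infty)$.

Finally, for each $n$ choose $m_n\ge n$ so large that $\E\,d(\frac1{m_n}\bs(P_{m_n}),\gamma)\le1/n$. What we have proved then gives $\E\,d(\gamma,Q)\to0$.\done

\noindent\textbf{Proof of Theorem \ref{rate}.} By independence and data processing, $\A(P_m)\le\A(X_1)$. So (a) follows from Theorem \ref{rev} with $q=1$, Lemma \ref{LK} and Jensen's inequality.

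For (b) and (c), put $\tau=\frac1L\E\,\bs(P_L)$. Fix $n$, and let $m\to\infty$ through multiples of $L$ in Lemma \ref{block}. Almost surely $a^{(L)}\to\tau$ and $\frac1m\bs(P_m)\to\gamma$, and $\gamma$ is non-random. Hence $d(\tau,\gamma)\le\epsilon_L$. Using Lemma \ref{block} once more, we get for all $m\ge L$
\begin{equation}\label{three}
\E\,d\big(\tfrac1m\bz(P_m),\gamma\big)\le2\epsilon_L+\E\,d(a^{(L)},\tau).
\end{equation}

(b) Write $|a|^2=\frac1n\sum_ja_j^2$. By (\ref{WH}), $\bs(P_l)$ is majorized by $\sum_{t\le l}\bs(X_t)$. Therefore $\E|\bs(P_l)|^2\le l^2v$ and $|\tau|\le\sqrt v$. The blocks are independent, so
\[
\E\,d(a^{(L)},\tau)\le\E|a^{(L)}-\tau|\le\frac{L\sqrt{qv}+2r\sqrt v}{m}\le3\sqrt{v/q}.
\]
Take $L=\lfloor\sqrt m\rfloor$, so that $q\ge L\ge\sqrt m/2$. Then (\ref{three}) is at most $\sqrt2\,(20\sqrt{2+K}+3\sqrt v)\,m^{-1/4}$, which implies (b).

(c) Fix $L$ and $x$. By (\ref{UI}) and the weak law of large numbers for uniformly integrable arrays with i.i.d.\ rows, $\E|a^{(L)}(x)-\tau(x)|\to0$. So the last term of (\ref{three}) tends to $0$. Now let $L\to\infty$.\done

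\subsection{Proof of Theorem \ref{sharp}}\label{s23}

It suffices to treat large $n$. Put $N=\lfloor K_n/13\rfloor$, $p=N^{-1/2}$ and $\sigma=e^{-2N}$. For even $n$ let
\[
H=\begin{pmatrix}eI&0\\0&e^{-1}I\end{pmatrix},\qquad R=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\]
with blocks of size $n/2$. For odd $n$, append a diagonal entry $1$ to both matrices. Let $\eta_t$ be Bernoulli$(p)$, and let $W_t$ be a Haar matrix conditioned on $\|W_t-I\|\le\sigma$. Take all of these independent, and put
\[
C_t=R^{\eta_t}H,\qquad X_t=W_tC_t .
\]

The group $\U_n$ lies in the unit ball of a normed space of dimension $\beta n^2$. It is therefore covered by $(3/\sigma)^{\beta n^2}$ balls of radius $\sigma$ centered in $\U_n$, and these balls have equal Haar measure. Comparing $X_1$ with $UC_1$, where $U$ is Haar, we get
\[
\A(X_1)\le D(W_1\|U)\le\beta n^2\log(3/\sigma)\le K_nn^2.
\]
Condition (B) is clear. By telescoping,
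\begin{equation}\label{tel}
\|P_m-C_1\cdots C_m\|\le m\sigma e^m .
\end{equation}

Let $m\le N^{1/4}$. With probability tending to $1$, we have $\eta_1=\dots=\eta_m=0$, and then $\|P_m-H^m\|=o(e^{-m})$. Since $H^m$ is Hermitian, the Bauer--Fike theorem and a continuity argument show that $\lfloor n/2\rfloor$ of the moduli $|Z_j|$ are $e^m(1+o(1))$, and as many are $e^{-m}(1+o(1))$. The same is true of the singular values. This proves (C), and gives the limit $\frac12(\delta_e+\delta_{1/e})$ for $m=\lfloor N^{1/4}\rfloor$.

Since $RHR=H^{-1}$, we have $\|C_1\cdots C_N\|=e^{|S|}$, where $S=\sum_{t\le N}(-1)^{\eta_1+\dots+\eta_t}$. Also
\[
\E S^2=\sum_{s,t\le N}(1-2p)^{|s-t|}\le N/p=N^{3/2}.
\]
By (\ref{tel}), $\E\log\|P_N\|\le N^{3/4}+1$. For $m=N^2$, submultiplicativity gives $\frac1m\E\log\|P_m\|\to0$. Finally $|\det P_m|=1$, so $\frac1n\sum_j\big|\log|Z_j|\big|\le2\log\|P_m\|$. The limit for this sequence is therefore $\delta_1$.\done

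\subsection{Proofs of Proposition \ref{dens} and the Corollaries}\label{s24}

\noindent\textbf{Proof of Proposition \ref{dens}.} Constants $C$ depend only on $M$. Let $f$ be the density of $X=X_1$. Let $G$ have independent $N(0,1/n)$ real coordinates, and let $g_\varrho$ be the density of $\varrho G$. Then
\[
\A(X)\le\E\log\frac{f(X)}{g_1(X)}\le\frac{\beta n^2}2\log(2\pi M)+\frac{Mn^2}2 .
\]
Put $j=\lceil\delta n\rceil$. Since $\E s_j(X)^2\le M/\delta$, the first half of (B) holds.

For the second half we first bound a Gaussian moment. By the Gram--Schmidt process, $\Psi(G)$ has the law of $\sum_{l=1}^n\frac l2\log(\chi^2_{\beta l}/n)$, with independent chi-square variables. By Stirling's formula,
\[
\E(\chi^2_{\beta l}/n)^{-l/4}\le\Big(\frac n2\Big)^{l/4}\frac{\Gamma(l/4)}{\Gamma(l/2)}\le\Big(\frac{Cn}l\Big)^{l/4},
\]
where $\Gamma(\cdot)$ is here the Gamma function. Since $l\log(n/l)\le n$ and $\Omega\ge\Psi$, we get $\E e^{-\Omega(\varrho G)/2}\le e^{Cn^2}$ for all $\varrho\ge1$.

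Let $0<\eta\le1$, and consider the set
\[
\mathcal E=\{A:\ \|A\|_2^2\le n\varrho^2,\ s_{n+1-j}(A)\le\eta\}.
\]
On $\mathcal E$ we have $f\le(C\varrho^4)^{n^2}g_\varrho$. Also, for $A\in\mathcal E$,
\[
\Omega(A)=\sum_i(n+1-i)\log s_i(A)\le\tfrac12\delta^2n^2\log\eta+n^2\log(2\varrho).
\]
Markov's inequality now gives $P(X\in\mathcal E)\le(C\varrho^5\eta^{\delta^2/4})^{n^2}$. Take $\varrho=\eta^{-\delta^2/40}$. Then
\[
P\big(s_j(X^{-1})\ge1/\eta\big)\le M\eta^{\delta^2/20}+(C\eta^{\delta^2/8})^{n^2}.
\]
So $\log^+s_j(X^{-1})$ has an exponential tail, uniformly in $n$.\done

The next lemma handles the arguments in Corollary \ref{inv}.

\begin{lemma}\label{ang}
Let $\F=\mathbb C$ and let $Y$ be invariant. For continuous $g:(0,\infty)\to[0,1]$ and an integer $l\ne0$,
\[
\E\Big|\sum_{j=1}^ng(|Z_j(Y)|)\,e^{il\arg Z_j(Y)}\Big|^2\le n .
\]
\end{lemma}

\noindent\textbf{Proof.} As in the proof of (\ref{weyl}), we may replace $Y$ by $U(Y+\epsilon G)V$ and let $\epsilon\to0$ at the end. So assume that $Y$ has a density $\rho$ as in Lemma \ref{schur}. Apply the area formula with $\mathbf d=(1,\dots,1)$. The eigenvalues, listed in random order, then have density proportional to
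\[
\prod_{i<j}|z_i-z_j|^2\int\rho(\mathrm{diag}(z)+T')\,dT',
\]
where $T'$ runs over strictly upper triangular matrices. By invariance under left multiplication by diagonal unitary matrices, the integral depends only on the $|z_j|$. Write $z_j=|z_j|e^{i\theta_j}$, and expand
\[
\prod_{i<j}|z_i-z_j|^2=\sum_{\pi,\pi'}\mathrm{sign}(\pi\pi')\prod_jz_j^{\pi(j)-1}\bar z_j^{\,\pi'(j)-1}.
\]
Multiply by $e^{il(\theta_1-\theta_2)}$ and integrate over the angles. A term survives only if $\pi\ne\pi'$ and $\pi(j)=\pi'(j)$ for all $j\ge3$, and then its sign is $-1$. So, given the moduli, $e^{il(\theta_1-\theta_2)}$ has real, non-positive mean. The same holds for every pair of distinct indices. Hence the expectation in the lemma is at most the sum of its diagonal terms, which is at most $n$.\done

\noindent\textbf{Proof of Corollary \ref{inv}.} We use two known results.

First, let $A_n$ and $B_n$ be independent non-negative matrices whose empirical distributions converge in probability to $\mu$ and $\mu'$. Suppose that the law of $B_n$ is invariant under conjugation by $\U_n$. Then the empirical distribution of the eigenvalues of $A_nB_n$ converges in probability to the free multiplicative convolution $\mu\boxtimes\mu'$. For bounded matrices this is the asymptotic freeness theorem of Voiculescu (1991) and Collins and \'Sniady (2006). The general case follows by truncation, which is a perturbation of small rank, and by the weak continuity of $\boxtimes$ (Bercovici and Voiculescu, 1993).

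Second, if $\mu$ is carried by $(0,\infty)$, then the image of $\mu^{\boxtimes L}$ under $x\mapsto x^{1/L}$ converges weakly to the law of $1/S_\mu(\xi-1)$. This is Theorem 2 of Haagerup and M\"oller (2013).

In both cases of the corollary (A) holds, and (B) gives $\mu(\{0\})=0$. Let $C=X_2\cdots X_L$. The matrix $CC^*$ is independent of $X_1$, and its law is invariant under conjugation. The squared singular values of $P_L$ are the eigenvalues of $(X_1^*X_1)(CC^*)$. By induction on $L$, their empirical distribution converges to $\mu^{\boxtimes L}$. So (C) holds, and Theorem \ref{main} gives the first assertion.

In case (i), $P_m$ is invariant. If $\F=\mathbb C$, Lemma \ref{ang} shows that $\frac1n\sum_jg(|Z_j|^{2/m})e^{il\arg Z_j}\to0$ in probability for all bounded continuous $g$ and all $l\ne0$. The second assertion follows from the Stone--Weierstrass theorem and tightness.\done

For the truncated Haar matrices of Section \ref{s11}, we have $\|X_1\|\le1$, and hence $\log^+s_j(X_1^{-1})\le j^{-1}\log(1/|\det X_1|)$. By (\ref{rec}), $|\det X_1|^2$ is a product of variables with laws $\mathrm{Beta}(\beta j/2,\beta(n_1-n)/2)$, $1\le j\le n$. The logarithm of the $j$-th one has $L^2$ norm $O(1+\log(n_1/j))$. Therefore $\E\log^2|\det X_1|=O(n^2)$, and (B) holds.

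\medskip
\noindent\textbf{Proof of Corollary \ref{ex}.} Proposition \ref{dens} applies in both parts. In (a), $\I=0$. In (b), $\I$ is $n^2$ times the corresponding quantity for $(\zeta_t)$. So (A) and (B) hold, and it remains to check (C).

(a) The $G_t$ converge jointly with the $A_t$ to a circular system that is free from the limit of the $A_t$ (Voiculescu, 1991; Collins and \'Sniady, 2006). So the moments of $P_L^*P_L$ converge in probability to those of a compactly supported measure.

(b) Suppose first that $\zeta_t$ is bounded. We use the usual moment computation for matrices with independent entries. It shows that the normalized trace of a word in the $X_t$ and $X_t^*$ converges in probability to a sum over non-crossing pairings in which each pair joins some $X_t$ to some $X_s^*$. Such a pair has weight $\E\zeta_t\bar\zeta_s$.

In the word $(P_LP_L^*)^k$, read $X_t$ as a step from height $t-1$ to height $t$, and $X_t^*$ as the reverse step. The letters enclosed by a pair are paired among themselves, so they cause no net change of height. This forces $s=t$. Hence the limit does not depend on the correlations in time. It is $\mu^{\boxtimes L}$, where $\mu$ is the Marchenko--Pastur law, as for independent factors.

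In general, fix $\eta\in(0,1)$. Truncate and center to write $\zeta_t=\zeta_t'+\zeta_t''$, where $\zeta_t'$ is bounded, centered and of variance at most $1$, and $\E|\zeta_t''|^2\le\eta^4$. Split $X_t=X_t'+X_t''$ accordingly. With probability tending to $1$, we have $\|X_t'\|\le3$, and $X_t''$ has at most $2\eta^2n$ singular values larger than $\eta$. Then $P_L-X_1'\cdots X_L'$ is the sum of a matrix of rank at most $2L\eta^2n$ and a matrix of norm at most $L4^L\eta$. Letting $\eta\to0$ gives the same limit $\mu^{\boxtimes L}$.

Finally, $S_\mu(z)=1/(1+z)$, so $1/S_\mu(\xi-1)=\xi$. The claim follows from Theorem \ref{main} and the theorem of Haagerup and M\"oller quoted above.\done

\section*{References}
\small
\newcommand{\rf}{\par\noindent\hangindent 20pt}

\rf Akemann, G., Burda, Z. and Kieburg, M. (2014). Universal distribution of Lyapunov exponents for products of Ginibre matrices. \emph{J. Phys. A} 47, 395202.

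\rf Aoun, R. and Sert, C. (2021). Law of large numbers for the spectral radius of random matrix products. \emph{Amer. J. Math.} 143, 995--1010.

\rf Armentano, D., Chinta, G., Sahi, S. and Shub, M. (2024). Random and mean Lyapunov exponents for $\mathrm{GL}_n(\mathbb R)$. \emph{Ergodic Theory Dynam. Systems} 44. arXiv:2206.01091.

\rf Atnip, J., Froyland, G., Gonz\'alez-Tokman, C. and Quas, A. (2023). Universal gap growth for Lyapunov exponents of perturbed matrix products. arXiv:2312.03181.

\rf Bercovici, H. and Voiculescu, D. (1993). Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} 42, 733--773.

\rf Chai, C.-L. (2000). Newton polygons as lattice points. \emph{Amer. J. Math.} 122, 967--990.

\rf Collins, B. and \'Sniady, P. (2006). Integration with respect to the Haar measure on unitary, orthogonal and symplectic group. \emph{Comm. Math. Phys.} 264, 773--795.

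\rf Dedieu, J.-P. and Shub, M. (2003). On random and mean exponents for unitarily invariant probability measures on $\mathrm{GL}_n(\mathbb C)$. \emph{Ast\'erisque} 287, 1--18.

\rf Edelman, A. (1997). The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law. \emph{J. Multivariate Anal.} 60, 203--232.

\rf Forrester, P. J. (2014). Probability of all eigenvalues real for products of standard Gaussian matrices. \emph{J. Phys. A} 47, 065202.

\rf Fradelizi, M. (1997). Sections of convex bodies through their centroid. \emph{Arch. Math.} 69, 515--522.

\rf Furstenberg, H. and Kesten, H. (1960). Products of random matrices. \emph{Ann. Math. Statist.} 31, 457--469.

\rf Gindikin, S. G. and Karpelevich, F. I. (1962). Plancherel measure for Riemannian symmetric spaces of non-positive curvature. \emph{Dokl. Akad. Nauk SSSR} 145, 252--255.

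\rf Goldhirsch, I., Sulem, P.-L. and Orszag, S. A. (1987). Stability and Lyapunov stability of dynamical systems: a differential approach and a numerical method. \emph{Physica D} 27, 311--337.

\rf Goldstein, M. and Schlag, W. (2001). H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions. \emph{Ann. of Math.} 154, 155--203.

\rf Gorin, V. and Sun, Y. (2022). Gaussian fluctuations for products of random matrices. \emph{Amer. J. Math.} 144, 287--393.

\rf G\"otze, F. and Tikhomirov, A. (2010). On the asymptotic spectrum of products of independent random matrices. arXiv:1012.2710.

\rf Guionnet, A., Krishnapur, M. and Zeitouni, O. (2011). The single ring theorem. \emph{Ann. of Math.} 174, 1189--1217.

\rf Haagerup, U. and M\"oller, S. (2013). The law of large numbers for the free multiplicative convolution. In \emph{Operator Algebra and Dynamics}, Springer. arXiv:1211.4457.

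\rf Han, Y. (2026). The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law. arXiv:2609.01295.

\rf Hanin, B. and Jiang, Tianze (2025). Global universality of singular values in products of many large random matrices. arXiv:2503.07872.

\rf Hanin, B. and Paouris, G. (2021). Non-asymptotic results for singular values of Gaussian matrix products. \emph{Geom. Funct. Anal.} 31, 268--324.

\rf Isopi, M. and Newman, C. M. (1992). The triangle law for Lyapunov exponents of large random matrices. \emph{Comm. Math. Phys.} 143, 591--598.

\rf Jiang, Tiefeng and Qi, Y. (2019). Empirical distributions of eigenvalues of product ensembles. \emph{J. Theoret. Probab.} 32, 353--394.

\rf Kargin, V. (2008). Lyapunov exponents of free operators. \emph{J. Funct. Anal.} 255, 1874--1888.

\rf Kieburg, M. and K\"osters, H. (2016). Exact relation between singular value and eigenvalue statistics. \emph{Random Matrices Theory Appl.} 5, 1650015.

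\rf Klartag, B. and Lehec, J. (2025). Affirmative resolution of Bourgain's slicing problem using Guan's bound. \emph{Geom. Funct. Anal.} 35.

\rf Ledrappier, F. and Young, L.-S. (1991). Stability of Lyapunov exponents. \emph{Ergodic Theory Dynam. Systems} 11, 469--484.

\rf Liu, D.-Z. and Wang, Y. (2019). Phase transitions for infinite products of large non-Hermitian random matrices. arXiv:1912.11910.

\rf Newman, C. M. (1986). The distribution of Lyapunov exponents: exact results for random matrices. \emph{Comm. Math. Phys.} 103, 121--126.

\rf O'Rourke, S. and Soshnikov, A. (2011). Products of independent non-Hermitian random matrices. \emph{Electron. J. Probab.} 16, 2219--2245.

\rf Reddy, N. K. (2019). Equality of Lyapunov and stability exponents for products of isotropic random matrices. \emph{Int. Math. Res. Not.} arXiv:1601.02888.

\rf \'Sniady, P. (2002). Random regularization of Brown spectral measure. \emph{J. Funct. Anal.} 193, 291--313.

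\rf Tucci, G. H. (2010). Limits laws for geometric means of free random variables. \emph{Indiana Univ. Math. J.} 59, 1--13.

\rf Voiculescu, D. (1991). Limit laws for random matrices and free products. \emph{Invent. Math.} 104, 201--220.

\end{document}
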